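\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mono}{\operatorname{mono}}

\title{Fast mixing without polymers for random graphs\\ with unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polymer models are the usual route to low-temperature algorithms for the ferromagnetic Potts
model. Galanis, Goldberg and Stewart extended them to graphs of unbounded degree, and obtained a
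sampler and an FPRAS for sparse random graphs with given degrees, all at least~$3$.

We give a short proof of their theorem that uses no polymer model. The sampler sweeps through the
edges $O(\log (n/\eps))$ times, resampling each one in the random-cluster representation. One union
bound shows that this chain mixes, and a second shows that the random graph expands. The proof
also removes the assumption on the maximum degree, and lowers the required inverse temperature
from $O(d\log d\log q)$ to $\log q+O(1)$, where $q$ is the number of colours and $d$ bounds the
mean square degree.
\end{abstract}

\section{Introduction}

The ferromagnetic Potts model is a basic test case for counting and sampling at low temperature.
Its parameters are an integer $q\geq2$ and a real $\beta>0$. Given a graph $G=(V,E)$ and a colouring
$\sigma\colon V\to[q]$, let $\mono(\sigma)$ count the edges whose two ends have the same colour. The
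partition function and the Gibbs distribution are
\[
Z_{G,q,\beta}=\sum_{\sigma}\emm^{\beta\mono(\sigma)}
\qquad\text{and}\qquad
\mu_{G,q,\beta}(\sigma)=\emm^{\beta\mono(\sigma)}/Z_{G,q,\beta}.
\]
For $q\geq3$, approximating $Z_{G,q,\beta}$ on arbitrary graphs is \#BIS-hard~\cite{GJ}. For large
$\beta$, polymer and contour models give efficient algorithms on lattices and on bounded-degree
expanders~\cite{HPR,JKP,CGGPSV,BCP}.

Galanis, Goldberg and Stewart~\cite{GGS} carried this method over to random graphs of unbounded
degree, by measuring a vertex set by the sum of its degrees. Their proof first approximates the
Potts model by polymer models around the $q$ constant colourings, using a lemma of~\cite{JKP}. It
then runs a Markov chain on polymer configurations, each step of which calls a second sampler that
enumerates polymers up to a random cut-off. The expansion that this requires is established in four
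lemmas, which treat vertex sets of different sizes and total degrees separately.

In this paper we show that the ordinary single-edge dynamics of the random-cluster model can do the
same job, and that it has a direct analysis. The random-cluster representation is exact, so there
are no ground states to approximate around and no polymers to enumerate.

\subsection{Main Results}

We work with the following degree sequences.

\begin{definition}\label{def:deg}
For a real $d$, let $\calD^*_{n,d}$ consist of the degree sequences $\vec x=(x_1,\dots,x_n)$ of
simple graphs such that $\min_i x_i\geq3$ and $\sum_i x_i^2\leq dn$. Let $\calG(n,\vec x)$ be the
uniform distribution on simple graphs with degree sequence $\vec x$. An event holds \emph{with high
probability} if its probability tends to~$1$ as $n\to\infty$, uniformly over
$\vec x\in\calD^*_{n,d}$.
\end{definition}

The class $\calD_{n,d}$ of~\cite{GGS} is the subset of $\calD^*_{n,d}$ on which
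$\max_i x_i\leq n^{1/50}$. The next theorem therefore contains their main
result~\cite[Theorem~2]{GGS}.\footnote{Both algorithms receive $G$ and $\eps\in(0,1/2)$, and run in
time polynomial in $n$ and $1/\eps$. The sampler returns an \emph{$\eps$-sample}, meaning that its
output has total variation distance at most $\eps$ from the target. The FPRAS returns a number which,
with probability at least $3/4$, is within a factor $\emm^{\pm\eps}$ of $Z_{G,q,\beta}$. Logarithms
are natural unless a base is shown. Explicit running times charge unit cost for an arithmetic
operation or a biased coin toss.}

\begin{theorem}\label{thm:main}
Fix a real $d$ and an integer $q\geq2$, and put $\beta_0=\log q+208$. For every $\beta\geq\beta_0$,
there are a polynomial-time approximate sampler for $\mu_{G,q,\beta}$ and an FPRAS for
$Z_{G,q,\beta}$ whose guarantees hold with high probability over $G\sim\calG(n,\vec x)$, for every
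$\vec x\in\calD^*_{n,d}$.
\end{theorem}

\begin{remark}\label{rem:time}
The threshold in~\cite[Remark~3]{GGS} is $Cd\log d\log q$, whereas ours does not depend on~$d$. Our
sampler can be run in time $O(n\log\frac n\eps\log\frac1\eps)$ and our FPRAS in time
$O(\eps^{-2}n^2\log^3\frac n\eps)$; see Section~\ref{sec:fast}. These are the running times stated
in that remark, apart from the factor $\eps^{-2}$. This factor is not displayed there, but it is
also incurred by the reduction from~\cite{CGGPSV} on which that FPRAS is based.
\end{remark}

The only non-elementary result that we quote is Janson's theorem on the probability that a random
multigraph is simple, which is also used in~\cite{GGS}.

The closest earlier analysis of the dynamics is due to Blanca and Gheissari~\cite{BG}. They compare
the low-temperature chain with independent percolation, and observe that disagreements spread only
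through pieces that can be cut off from the giant component. We use both ideas. Their theorems
need bounded degree, together with either slow volume growth or a locally tree-like structure. On
random \emph{regular} graphs, much wider ranges of $\beta$ are now covered by more involved
arguments~\cite{Li,GS}. For unbounded degrees, Narang~\cite{Narang} handles all graphs of bounded
threshold rank, including the expanders considered here, by polymer models and the cluster expansion.

Our coupling argument is an instance of information percolation~\cite{LS}, which Ganguly and
Seo~\cite{GaSe} applied to the high-temperature random-cluster model. We follow the version developed
for hypergraph independent sets. The device of passing to a shortest space-time path, so that
alternate steps become independent, comes from Hermon, Sly and Zhang~\cite{HSZ}. Its form for a
systematic scan comes from Qiu, Wang and Zhang~\cite{QWZ}, who build on~\cite{HSW}. Our observation is
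that the cuts of a graph can play the role of the hyperedges.

\section{Cuts}\label{sec:cuts}

Throughout, $G=(V,E)$ is a connected graph with $n$ vertices and $m\geq1$ edges. For $F\subseteq E$,
let $c(F)$ be the number of components of $G-F=(V,E\setminus F)$. For $\lambda>0$, define
\[
\Xi(\lambda)=\sum_{F\subseteq E}\lambda^{|F|}q^{c(F)}
\qquad\text{and}\qquad
\pi_\lambda(F)=\lambda^{|F|}q^{c(F)}/\Xi(\lambda).
\]
This is the random-cluster model, written in terms of the deleted edges. We recall its standard
connection with the Potts model~\cite{FK,ES}. If $\lambda=1/(\emm^\beta-1)$, then
\begin{equation}\label{eq:FK}
\lambda^m\emm^{\beta\mono(\sigma)}
=\prod_{uv\in E}\big(\lambda+\mathbf 1\{\sigma(u)=\sigma(v)\}\big)
=\sum_{F}\lambda^{|F|},
\end{equation}
where the last sum is over those $F$ for which $\sigma$ is constant on each component of $G-F$.
Summing over $\sigma$ gives $Z_{G,q,\beta}=\lambda^{-m}\Xi(\lambda)$. Also by~\eqref{eq:FK}, if we draw
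$F\sim\pi_\lambda$ and give the components of $G-F$ independent uniform colours, then the resulting
colouring has distribution $\mu_{G,q,\beta}$.

To sample from $\pi_\lambda$, list the edges as $e_1,\dots,e_m$ and extend the list periodically by
$e_{t+m}=e_t$. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. The \emph{edge scan} starts
from any $F_0\subseteq E$, and does the following at each time $t\geq1$.
\begin{enumerate}
\item Let $r=\lambda$ if the ends of $e_t$ are connected in $G-(F_{t-1}\cup\{e_t\})$, and
$r=q\lambda$ otherwise.
\item Let $F_t=F_{t-1}\cup\{e_t\}$ if $U_t\leq r/(1+r)$, and $F_t=F_{t-1}\setminus\{e_t\}$ otherwise.
\end{enumerate}
This resamples the state of $e_t$ from $\pi_\lambda$ conditioned on the other edges, so each step
preserves $\pi_\lambda$. A step takes $O(m)$ time by breadth-first search. The times in
$((j-1)m,jm]$ form the $j$th \emph{sweep}.

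For $S\subseteq V$, let $\deg(S)=\sum_{v\in S}\deg(v)$ be its total degree, and let $\partial S$ be the
set of edges with exactly one end in~$S$. Call $S$ \emph{small} if it is non-empty, induces a
connected subgraph, and has $\deg(S)\leq m$. Since $\deg(V)=2m$, at most one component of any
graph $G-F$ fails to be small.

\begin{definition}\label{def:cut}
The graph $G$ satisfies the \emph{cut condition} with constant $\delta\in(0,1)$ if, for every edge~$e$,
\[
\sum_{S\text{ small}:\ e\in\partial S}|\partial S|^2\,\delta^{|\partial S|/2}\leq\frac12 .
\]
\end{definition}

Our main lemma says that this condition forces the scan to mix in logarithmically many sweeps. It is
proved in Section~\ref{sec:coupling}.

\begin{lemma}\label{lem:mix}
Suppose that $G$ satisfies the cut condition with constant $\delta$, and that $q\lambda\leq\delta$.
For every $F_0$ and every integer $k\geq1$, the distribution of $F_{(k+1)m}$ is within total variation
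distance $m2^{-k}$ of $\pi_\lambda$.
\end{lemma}

To check the condition we count connected sets by total degree, as proposed in~\cite{GGS}. The
classical percolation argument for lattice animals~\cite{Kesten} gives what we need.

\begin{lemma}\label{lem:count}
For every vertex $v$, we have $\sum_{S\text{ small}:\ v\in S}2^{-\deg(S)}\leq1$.
\end{lemma}
\begin{proof}
Delete each edge independently with probability $1/2$. With probability at least $2^{-\deg(S)}$, all
of $\partial S$ is deleted and no edge inside $S$ is. In that case $S$ is the component of~$v$, so
these events are disjoint.
\end{proof}

\section{Application to graphs of constant conductance}\label{sec:app}

Let $\alpha\in(0,1]$. A graph has \emph{conductance at least $\alpha$} if
$|\partial S|\geq\alpha\deg(S)$ whenever $\deg(S)\leq m$. A connected graph with this property satisfies
the cut condition with $\delta=64^{-1/\alpha}$. Indeed, if $S$ is small and $\ell=\deg(S)$, then
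$\alpha\ell\leq|\partial S|\leq\ell$ and $2\ell\leq2^\ell$, so
\begin{equation}\label{eq:check}
|\partial S|^2\,\delta^{|\partial S|/2}\leq\ell^2\,8^{-\ell}\leq\tfrac14\,2^{-\ell}.
\end{equation}
If $e\in\partial S$, then $S$ contains one of the two ends of $e$. By Lemma~\ref{lem:count}, the sum in
Definition~\ref{def:cut} is therefore at most $2\cdot\frac14$. In Section~\ref{sec:potts} we combine
this with Lemma~\ref{lem:mix} to obtain the following.

\begin{theorem}\label{thm:exp}
Fix $\alpha\in(0,1]$, an integer $q\geq2$ and $\beta\geq\log(1+64^{1/\alpha}q)$. On connected graphs
$G$ of conductance at least $\alpha$, the distribution $\mu_{G,q,\beta}$ has a polynomial-time
approximate sampler and $Z_{G,q,\beta}$ has an FPRAS.
\end{theorem}

\subsection{Conductance of random graphs with given degrees}

Let $2m=\sum_i x_i$. In the configuration model, vertex $i$ receives $x_i$ half-edges, and a uniformly
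random perfect matching of the $2m$ half-edges defines a multigraph~$H$. Every simple graph with
degrees $\vec x$ arises from $\prod_i x_i!$ matchings, so $H$ conditioned on being simple has
distribution $\calG(n,\vec x)$.

It is known that minimum degree~$3$ gives constant conductance in this model~\cite{GMS,ACF}, by a
first-moment calculation of the kind used by Bollob\'as~\cite{Bollobas}. We give a short version in
which every factor is compared with a single binomial coefficient, so that no case analysis is needed.

\begin{lemma}\label{lem:cond}
If $\min_i x_i\geq3$, then $H$ has conductance at least $1/50$ with probability $1-o(1)$ as
$n\to\infty$, uniformly in $\vec x$.
\end{lemma}
\begin{proof}
Fix $1\leq\ell\leq m$ and put $b=\binom{2m}{\ell}$, so that $b\geq(2m/\ell)^\ell\geq2^\ell$. If
$\deg(S)=\ell$ and $|\partial S|<\ell/50$, then we can discard at most $\ell/50$ of the half-edges of
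$S$ so that the rest are matched among themselves. We take a union bound over $S$ and the discarded
half-edges.

The set $S$ has $k$ vertices for some $1\leq k\leq\ell/3$, and
\[
\binom nk^3\leq\binom{3n}{3k}\leq\binom{2m}{3k}\leq b .
\]
So there are at most $\ell\,b^{1/3}$ choices of~$S$. The number of choices of the discarded
half-edges is
\[
\sum_{j\leq\ell/50}\binom\ell j\leq50^{\ell/50}\big(1+\tfrac1{50}\big)^\ell
\leq(50\emm)^{\ell/50}\leq2^{\ell/7}\leq b^{1/7}.
\]
Suppose that $h$ half-edges remain, so $49\ell/50\leq h\leq\ell$. They can be matched among
themselves only if $h$ is even, and then the probability is
\[
\frac{(h-1)!!\,(2m-h-1)!!}{(2m-1)!!}=\binom m{h/2}\binom{2m}h^{-1}
\leq\binom{2m}h^{-1/2}\leq b^{-h/(2\ell)}\leq b^{-49/100}.
\]
The first inequality uses $\binom m{h/2}^2\leq\binom{2m}h$. The second holds because
$\binom{2m}h^{1/h}$ decreases with~$h$: it is the geometric mean of the first $h$ terms of the
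decreasing sequence $\frac{2m}1,\frac{2m-1}2,\dots$.

Since $\frac13+\frac17-\frac{49}{100}<-\frac1{100}$, the probability of failure is at most
\[
\sum_{\ell=1}^m\ell\,\Big(\frac\ell{2m}\Big)^{\ell/100}.
\]
The $\ell$th term tends to $0$ as $m\to\infty$ and is at most $\ell\,2^{-\ell/100}$, which is summable.
By dominated convergence the sum tends to~$0$. It depends only on $m$, and $m\geq3n/2$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Janson~\cite[Theorem~1.1]{Janson} proved that $\liminf\Pr(H\text{ is simple})>0$ along any sequence
of degree sequences with $\sum_i x_i\to\infty$ and $\sum_i x_i^2=O(\sum_i x_i)$. For each $n$, take the
member of $\calD^*_{n,d}$ that minimises this probability. Since $\sum_i x_i^2\leq dn\leq d\sum_i x_i$,
his theorem shows that $\Pr(H\text{ is simple})$ is bounded away from $0$ on $\calD^*_{n,d}$ for
large~$n$. Hence, by Lemma~\ref{lem:cond}, $G\sim\calG(n,\vec x)$ has conductance at least $1/50$ with
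high probability. Such a graph is connected, since otherwise some component $S$ would have
$0<\deg(S)\leq m$ and $\partial S=\emptyset$. Finally, $\log(1+64^{50}q)\leq\log q+208$, so
Theorem~\ref{thm:exp} applies.
\end{proof}

\section{Details of the coupling for the edge scan}\label{sec:coupling}

We run two copies of the scan with the same randomness. Any disagreement between them is inherited
from an earlier one across a cut, all of whose edges have had an unlikely update. A disagreement
that survives for many sweeps thus needs a long chain of such cuts.

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $T=(k+1)m$. Let $(X_t)$ and $(Y_t)$ be scans driven by the same $U_1,U_2,\dots$, where $X_0=F_0$
and $Y_0\sim\pi_\lambda$ is independent of the $U_t$. Then $Y_T\sim\pi_\lambda$, so it suffices to
show that $\Pr(X_T\neq Y_T)\leq m2^{-k}$.

Call a time $t$ \emph{marked} if $U_t\leq\delta$. Times are marked independently with
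probability~$\delta$. Since $r/(1+r)\leq q\lambda\leq\delta$, the edge $e_t$ can lie in $X_t$ or $Y_t$
only if $t$ is marked. Call $t$ a \emph{disagreement} if $e_t$ lies in exactly one of $X_t$ and $Y_t$.

For a time $t>m$ and a small set $S$ with $e_t\in\partial S$, define the \emph{window}
\[
W(t,S)=\{s:\ t-m<s\leq t,\ e_s\in\partial S\}.
\]
It consists of the latest update times, up to time $t$, of the edges of $\partial S$, so it has size
$|\partial S|$. A window is \emph{marked} if all of its times are. If $s\in W(t,S)$, then
$e_s\in\partial S$, and $t$ is one of the $|\partial S|$ times in $[s,s+m)$ with $e_t\in\partial S$.
The cut condition therefore gives
\begin{equation}\label{eq:window}
\sum_{\text{windows }W\ni s}|W|\,\delta^{|W|/2}\leq\frac12\qquad\text{for every time }s.
\end{equation}

\medskip\noindent\textbf{Step 1: every disagreement $t>m$ shares a marked window with an earlier
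disagreement.}
The two scans used different values of $r$ at time $t$. By symmetry, we may assume that the ends of
$e_t$ are connected in $G-(Y_{t-1}\cup\{e_t\})$, but lie in different components of
$G-(X_{t-1}\cup\{e_t\})$. One of these two components, say $S$, is small. We have $e_t\in\partial S$
and $\partial S\setminus\{e_t\}\subseteq X_{t-1}$. Thus the latest update of each edge of
$\partial S\setminus\{e_t\}$ was marked. The time $t$ is marked too, being a disagreement, so
$W(t,S)$ is marked. A path joining the ends of $e_t$ in $G-(Y_{t-1}\cup\{e_t\})$ must use an edge of
$\partial S\setminus\{e_t\}$. That edge lies in $X_{t-1}\setminus Y_{t-1}$, so its latest update is an
earlier disagreement in $W(t,S)$.

\medskip\noindent\textbf{Step 2: a shortest chain of windows.}
Suppose that $X_T\neq Y_T$. Then there is a disagreement in $(km,T]$. Applying Step~1 repeatedly, we
obtain marked windows $W_1,\dots,W_\ell$ such that
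\begin{equation}\label{eq:chain}
W_1\text{ meets }(km,T],\qquad W_i\text{ meets }W_{i+1}\text{ for all }i<\ell,\qquad
W_\ell\text{ meets }[1,m].
\end{equation}
Among all sequences of marked windows satisfying~\eqref{eq:chain}, take a shortest one. Its
non-consecutive windows are disjoint, since otherwise we could omit those in between. So each time
lies in at most two of the $W_i$. Moreover $\ell\geq k$, because the chain joins two times more than
$(k-1)m$ apart, while two times in one window differ by less than~$m$. We keep only $W_1,\dots,W_k$.

\medskip\noindent\textbf{Step 3: the union bound.}
If fixed windows $W_1,\dots,W_k$ cover each time at most twice, then they are all marked with
probability $\delta^{|W_1\cup\dots\cup W_k|}\leq\prod_i\delta^{|W_i|/2}$. Every sequence from Step~2
can be produced by choosing a time $s_0\in(km,T]$, a window $W_1\ni s_0$, a time $s_1\in W_1$, a window
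$W_2\ni s_1$, and so on. Hence
\[
\Pr(X_T\neq Y_T)\leq
\sum_{s_0\in(km,T]}\ \sum_{W_1\ni s_0}\ \sum_{s_1\in W_1}\cdots
\sum_{W_k\ni s_{k-1}}\ \sum_{s_k\in W_k}\ \prod_{i=1}^k\delta^{|W_i|/2}
\leq m2^{-k},
\]
where we have applied~\eqref{eq:window} $k$ times, starting with the innermost pair of sums.
\end{proof}

\section{Details of the algorithms for the Potts model}\label{sec:potts}

The sampler is immediate from Lemma~\ref{lem:mix}. The FPRAS is the standard annealing
reduction~\cite{SVV}, with a geometric schedule as in~\cite[Section~3]{CGGPSV}, and we include the
calculation.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put $\lambda=1/(\emm^\beta-1)$ and $\delta=64^{-1/\alpha}$. The hypothesis on $\beta$ says that
$q\lambda\leq\delta$, and we checked the cut condition using~\eqref{eq:check}. By Lemma~\ref{lem:mix},
$\lceil\log_2(m/\eps)\rceil+1$ sweeps give an $\eps$-sample from $\pi_\lambda$, and the same holds for
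every smaller value of $\lambda$. Colouring the components as in Section~\ref{sec:cuts} gives an
$\eps$-sample from $\mu_{G,q,\beta}$.

For counting, let $\lambda_i=\lambda\emm^{-i/m}$ and $\Xi_i=\Xi(\lambda_i)$ for $i\geq-1$, and let
$N=\lceil m\log(4m/\eps)\rceil$. Since $1\leq c(F)\leq1+|F|$ and $q\lambda\leq1$, we have
\[
q\leq\Xi_N\leq q(1+q\lambda_N)^m\leq q\,\emm^{\eps/4}.
\]
Draw independent sets $A_i\sim\pi_{\lambda_i}$ for $i\in[N]$, and let $R=\prod_i\emm^{|A_i|/m}$. For
$j=1,2$ we have $\E[\emm^{j|A_i|/m}]=\Xi_{i-j}/\Xi_i$. The products telescope, giving
\[
\E[R]=\frac{\Xi_0}{\Xi_N}\qquad\text{and}\qquad
\frac{\E[R^2]}{\E[R]^2}=\frac{\Xi_{-1}}{\Xi_0}\cdot\frac{\Xi_N}{\Xi_{N-1}}\leq\emm\cdot1 .
\]
By Chebyshev's inequality, the mean $\bar R$ of $M=\lceil64/\eps^2\rceil$ independent copies of $R$
satisfies $|\bar R/\E[R]-1|\leq\eps/2$ with probability at least $7/8$. Since
$1-\eps/2\geq\emm^{-3\eps/4}$, the number $q\lambda^{-m}\bar R$ is then within a factor
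$\emm^{\pm\eps}$ of $Z_{G,q,\beta}=\lambda^{-m}\Xi_0$. Replacing the $MN$ exact samples by
$\frac1{8MN}$-samples adds at most $1/8$ to the probability of failure.
\end{proof}

\subsection{Faster connectivity tests}\label{sec:fast}

The proof of Theorem~\ref{thm:main} is now complete. This subsection is needed only for the running
times in Remark~\ref{rem:time}.

\begin{lemma}\label{lem:fast}
Let $G$ be connected with conductance at least $\alpha$, and let $q\lambda\leq\delta=64^{-1/\alpha}$.
Then an $\eps$-sample from $\pi_\lambda$ can be produced in time $O(m\log\frac m\eps\log\frac1\eps)$.
\end{lemma}
\begin{proof}
We run the scan from $F_0=\emptyset$ for $T=(\lceil\log_2(2m/\eps)\rceil+1)m$ steps, which gives an
$(\eps/2)$-sample. At the start of each sweep, draw all of its variables $U_t$, and let $D$ be the set
of edges that have a marked update in this sweep or the previous one. In $O(m)$ time, find a
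component $K$ of $G-D$ with the largest total degree.

No connectivity test is needed at an unmarked time. At a marked time $t$ we have
$F_{t-1}\cup\{e_t\}\subseteq D$, so $K$ lies in one component of $G-(F_{t-1}\cup\{e_t\})$. Search this
graph from each end of $e_t$, stopping a search if it reaches~$K$. The ends are connected exactly
when both searches reach $K$ or one of them finds the other end. The search from $v$ takes time
$O(1+\deg(S_v))$, where $S_v$ is the component of $v$ in $G[V\setminus K]$, and $S_v=\emptyset$ if
$v\in K$.

Edges lie in $D$ independently with probability at most $2\delta$, and $(2\delta)^\alpha\leq1/32$. As
$\partial S_v\subseteq\partial K\subseteq D$, every small $S$ has $\Pr(S_v=S)\leq32^{-\deg(S)}$. If
$\deg(S_v)>m$, then $\deg(K)<m$, so every component of $G-D$ is small. Summing their boundaries gives
$2|D|\geq2\alpha m$, an event of probability at most $2^m(2\delta)^{\alpha m}\leq16^{-m}$. According to
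whether $S_v$ is empty, small or neither, Lemma~\ref{lem:count} gives
\[
\E\big[2^{\deg(S_v)}\big]\leq1+\sum_{S\text{ small}:\ v\in S}16^{-\deg(S)}+2^{2m}16^{-m}\leq3 .
\]
Let $L$ be the average of $\deg(S_v)$ over all times $t\leq T$ and both ends $v$ of $e_t$, where $S_v$
refers to the sweep containing~$t$. The running time is $O(T(1+L))$. By convexity $\E[2^L]\leq3$, so
Markov's inequality gives $\Pr(L>\log_2(6/\eps))\leq\eps/2$. We may therefore stop after
$O(T\log(6/\eps))$ time, returning $\emptyset$ if the scan is unfinished. This changes the output with
probability at most $\eps/2$.
\end{proof}

Remark~\ref{rem:time} follows, because $m\leq dn$ and the FPRAS uses
$MN=O(\eps^{-2}m\log\frac m\eps)$ samples, each taking time $O(m\log^2\frac m\eps)$.

\end{document}
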